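\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{Reduction of HKT-Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: Grantcharov, Papadopoulos and Poon showed that a
hypercomplex quotient of an HKT-manifold is an HKT-manifold. We give a short
proof from the definitions, by writing down the connection on the quotient.
The same argument proves that the quotient is hypercomplex and gives its
torsion.

\section{Introduction}

Symplectic reduction has a K\"ahler and a hyper-K\"ahler version. In both, the
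Levi-Civita connection of the quotient is an orthogonal projection of the
ambient one \cite{HKLR}. Joyce extended reduction to hypercomplex manifolds,
where there is no metric and the moment map is part of the data \cite{Joyce}.
HKT-geometry \cite{HP} lies between the last two settings. An HKT-manifold is
a hyper-Hermitian manifold with a connection that preserves the metric and the
three complex structures and whose torsion is a 3-form. The main theorem of
Grantcharov, Papadopoulos and Poon \cite[Theorem 2]{GPP} says that Joyce's
quotient of an HKT-manifold by a group of hypercomplex isometries is again HKT.

The difficulty is that Joyce's horizontal distribution need not be orthogonal
to the orbits. When it is, projecting the connection works, as Grantcharov and
Poon had shown earlier \cite[Theorem 6]{GP}. The proof of the general case in
\cite{GPP} does not construct a connection. It takes the hypercomplex structure
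from Joyce's theorem, and shows by a computation with horizontal
$(0,1)$-vectors that a certain $(0,2)$-form on the quotient is
$\overline\partial$-closed. It then applies the holomorphic characterization of
HKT-metrics \cite[Proposition 2]{GP}, which rests in turn on the existence,
uniqueness and torsion formula of the Bismut connection \cite{Gauduchon}. For
closed torsion there is also an approach through Courant algebroids, due to
Cavalcanti \cite{Cavalcanti}; see \cite{Wang} for reduced Bismut connections in
that framework.

We show that projection works in general once a single term is added:
\[
\hat g(\hat\nabla_{\hat X}\hat Y,\hat Z)=g(\nabla_XY,Z)+g(X,[Y,Z]^v).
\]
Here $X,Y,Z$ are horizontal lifts and $v$ denotes the vertical part. No complex
structure appears in this formula, so it is enough to check it for one complex
structure at a time. The check uses the Nijenhuis identity and the definition
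of torsion. It needs neither Joyce's theorem, nor the holomorphic
characterization, nor the theory of the Bismut connection.

Several ingredients are borrowed. The construction of the quotient is Joyce's,
the quotient metric is that of \cite{GP,GPP}, and the first term of the formula
is the projection used in \cite{HKLR,GP}. The identity $[IX,IY]^v=[X,Y]^v$ is
the real form of the claim that ends the proof in \cite{GPP}, and for
hyper-K\"ahler quotients it is found in \cite{GN}. We obtain it by the standard
argument that a real submanifold of a complex manifold inherits an integrable
CR-structure. Our torsion formula has the same shape as Swann's formula for
twists \cite[Proposition 4.2]{Swann}. What we add is the corrected connection
and its use as a proof of the theorem.

In the next section we reduce a KT-connection, that is, we treat one complex
structure. The HKT theorem then follows by linear algebra. In the last section
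we give an example in which all the torsion comes from the reduction.

\section{Connections on Reduced Spaces}

A complex structure is an endomorphism $I$ of the tangent bundle with $I^2=-1$
that satisfies the Nijenhuis identity
\begin{equation}\label{nijenhuis}
[IX,IY]-[X,Y]=I\big([IX,Y]+[X,IY]\big).
\end{equation}
A {\it KT-connection} on a Hermitian manifold $(M,I,g)$ is a connection with
$\nabla g=0$ and $\nabla I=0$ whose torsion
\[
H(X,Y,Z)=g(\nabla_XY-\nabla_YX-[X,Y],Z)
\]
is a 3-form. Let $\ci=(I_1,I_2,I_3)$ be complex structures with
$I_1I_2=I_3=-I_2I_1$, and let $g$ be Hermitian for each of them. Then
$(M,\ci,g)$ is an {\it HKT-manifold} if one connection is a KT-connection for
all three.

If a compact group preserves the metric and the complex structures, we may
assume that it preserves the connection. Indeed, the conditions on $\nabla$ are
affine and invariant under the group, so they survive averaging.

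\subsection{KT Reduction}\label{KT}

Let $G$ be a compact group of holomorphic isometries of $(M,I,g)$, and let
$\nabla$ be a $G$-invariant KT-connection. Let $P\subset M$ be an invariant
submanifold on which $G$ acts freely, with quotient map $\pi:P\to N=P/G$. Write
$\cv$ for the tangent bundle to the orbits in $P$, and assume that
\begin{equation}\label{split}
TP=\cu\oplus\cv,\qquad\mbox{where}\quad \cu:=TP\cap I(TP).
\end{equation}
Then $\cu$ has constant rank, so it is a smooth subbundle. It is preserved by
$G$ and by $I$. We write $t=t^u+t^v$ for the splitting (\ref{split}), which
need not be orthogonal.

Each vector field $\hat X$ on $N$ lifts to a unique $G$-invariant section $X$
of $\cu$, and the lift of $[\hat X,\hat Y]$ is $[X,Y]^u$. We identify invariant
functions on $P$ with functions on $N$, and define an almost Hermitian
structure on $N$ by
\begin{equation}\label{structure}
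\hat I\hat X=d\pi(IX),\qquad \hat g(\hat X,\hat Y)=g(X,Y).
\end{equation}

\begin{theorem}\label{KT-reduction}
Under the assumption {\rm(\ref{split})}, $\hat I$ is a complex structure, and
\begin{equation}\label{connection}
\hat g(\hat\nabla_{\hat X}\hat Y,\hat Z)=g(\nabla_XY,Z)+g(X,[Y,Z]^v)
\end{equation}
defines a KT-connection on $(N,\hat I,\hat g)$.
\end{theorem}

\bproof
The fields $X,Y,IX,IY$ are tangent to $P$, and so are their brackets. Thus the
left side of (\ref{nijenhuis}) lies in $TP$ and the right side lies in $I(TP)$.
Both therefore lie in $\cu$, and so does $[IX,Y]+[X,IY]$. Applying $d\pi$ to
(\ref{nijenhuis}) gives the Nijenhuis identity for $\hat I$. Taking vertical
parts gives
\begin{equation}\label{type}
[IX,IY]^v=[X,Y]^v.
\end{equation}

The right side of (\ref{connection}) is a $G$-invariant function. Its second
term is tensorial, because $Y^v=Z^v=0$. Hence (\ref{connection}) defines a
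connection. The second term is also skew in $Y$ and $Z$, so $\nabla g=0$ gives
$\hat\nabla\hat g=0$. By $\nabla I=0$ and (\ref{type}), neither term changes
when $(Y,Z)$ is replaced by $(IY,IZ)$. This says that $\hat\nabla\hat I=0$.

Finally, since $[X,Y]^u=[X,Y]-[X,Y]^v$, the torsion of $\hat\nabla$ is
\begin{align}
\hat H(\hat X,\hat Y,\hat Z)
&=g(\nabla_XY-\nabla_YX-[X,Y]^u,Z)+g(X,[Y,Z]^v)-g(Y,[X,Z]^v)\nonumber\\
&=H(X,Y,Z)+g([X,Y]^v,Z)+g([Y,Z]^v,X)+g([Z,X]^v,Y).\label{torsion}
\end{align}
This is a 3-form.
\eproof

\subsection{HKT Reduction}\label{HKT}

Now let $G$ be a compact group of hypercomplex isometries of an HKT-manifold
$(M,\ci,g)$, with Lie algebra $\lie g$. Complex structures act on 1-forms by
$(I\alpha)(t)=-\alpha(It)$. The following notion is due to Joyce.

\begin{definition}
A $G$-moment map is an equivariant map
$\nu=(\nu_1,\nu_2,\nu_3):M\to\bR^3\otimes\lie g$ with two properties.
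\begin{itemize}
\item[\rm(i)] Cauchy--Riemann condition:
$I_1d\nu_1=I_2d\nu_2=I_3d\nu_3$. We call this $\lie g$-valued 1-form $\theta$.
\item[\rm(ii)] Transversality: $\theta$ is nowhere zero on the vector field
generated by any non-zero element of $\lie g$.
\end{itemize}
\end{definition}

As in \cite{GPP}, the reduced space $M/\!/G$ is $N=P/G$, where
$P=\nu^{-1}(\zeta)$ is an invariant level set on which $G$ acts freely. The
horizontal distribution is $TP\cap\ker\theta$, and $\hat I_a$ and $\hat g$ are
defined from horizontal lifts as in (\ref{structure}).

\begin{theorem}[{\cite[Theorem 2]{GPP}}]\label{HKT-reduction}
If a compact group $G$ of hypercomplex isometries of an HKT-manifold has a
$G$-moment map, then $N=M/\!/G$ is a hypercomplex manifold and $\hat g$ is an
HKT-metric on it.
\end{theorem}

\bproof
Condition (i) says that $d\nu_b=\theta\circ I_b$. The quaternion relations
then show that, for $t\in\ker d\nu$,
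\begin{equation}\label{linear}
d\nu_b(I_at)=\theta(I_bI_at)=-\delta_{ab}\,\theta(t).
\end{equation}
At each point of $P$ we have $\cv\subset\ker d\nu$, and $\theta:\cv\to\lie g$
is an isomorphism by (ii). So (\ref{linear}) shows that $d\nu$ is onto along
$P$. Hence $P$ is a submanifold with $TP=\ker d\nu$, and
$TP=(TP\cap\ker\theta)\oplus\cv$. By (\ref{linear}) again,
\[
TP\cap I_a(TP)=TP\cap\ker\theta\qquad\mbox{for } a=1,2,3.
\]
Thus (\ref{split}) holds for $I_1$, $I_2$ and $I_3$ with the same bundle $\cu$,
and the $\hat I_a$ inherit the quaternion relations. Apply
Theorem~\ref{KT-reduction} to each $I_a$, using an invariant HKT-connection
$\nabla$. Each $\hat I_a$ is a complex structure, and the single connection
(\ref{connection}) is a KT-connection for all three.
\eproof

\noindent{\bf Remark:} If $\cu$ is orthogonal to $\cv$, the second term of
(\ref{connection}) vanishes and we recover \cite[Theorem 6]{GP}. Compactness of
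$G$ was used only to make $N$ a manifold and to average $\nabla$. Since a
KT-connection is unique \cite{Gauduchon}, it is in fact invariant without
averaging. So both theorems hold for any Lie group acting freely and properly
on $P$.

\section{An Example}

Let $M=\bR^4\times(S^1\times\bR^3)$ with the flat metric and coordinates
$x_0,\dots,x_3$ and $y_0,\dots,y_3$. Take the standard hypercomplex structure,
with $I_adx_0=dx_a$ and $I_ady_0=dy_a$. Let $G=S^1$ translate $y_0$, and put
\[
A=x_0dx_1-x_1dx_0-x_2dx_3+x_3dx_2,\qquad \theta=dy_0+A.
\]
The three forms $I_aA$ are closed, so there are invariant functions $\nu_a$
with $d\nu_a=-I_a\theta$. They form a $G$-moment map, and $N=\bR^4$ with
coordinates $x_0,\dots,x_3$. On $\cu$ we have $dy_0=-A$ and $dy_a=-I_aA$.
Therefore
\[
\hat g=(1+|x|^2)\,(dx_0^2+dx_1^2+dx_2^2+dx_3^2).
\]
For horizontal lifts,
\[
[X,Y]^v=-dA(X,Y)\,\partial_{y_0},\qquad g(\partial_{y_0},Z)=-A(Z).
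\]
Although $H=0$, formula (\ref{torsion}) gives
\[
\hat H=dA\wedge A=-*d|x|^2,
\]
where $*$ is the Euclidean Hodge operator. This is the familiar torsion $-*df$
of the HKT-metric $f\sum dx_i^2$, with $f=1+|x|^2$.

\end{document}
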